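\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bend}{Bend}
\DeclareMathOperator{\Val}{Val}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Fun{{\mathbb F_1}}
\newcommand\pos{{\textup{pos}}}
\newcommand\mon{{\textup{mon}}}
\newcommand\core{{\textup{core}}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\nat{\preccurlyeq}

\title{Tropicalization via the natural order}
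\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 The main theorem of Lorscheid's \emph{A unifying approach to tropicalization}
 says that, over an idempotent base, the bend of an ordered blue scheme is a
 moduli space of valuations and arises from a base change. We derive both
 assertions from one elementary lemma on the natural order of an idempotent
 semiring.

 The original proof takes for granted that idempotent ordered blueprints are
 strictly conic. This can fail, and we show that both assertions are false as
 printed. Our argument proves them under strict conicity, and we show that this
 is precisely the condition that they require.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Outlook}
Let $v:k\to T$ be a valuation of ordered blueprints and $X$ an ordered blue
$k$-scheme. In \cite{L}, Lorscheid calls a $T$-scheme a \emph{tropicalization}
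of $X$ if it represents the functor $\Val_v(X,-)$ of extensions of $v$ to $X$.
His main result \cite[Thm.~B, Thm.~7.15]{L} states that for idempotent $T$, the
bend $\Bend_v(X)$ is a tropicalization of $X$ and is canonically isomorphic to
\[
 X_v \ = \ (X^\mon\otimes_{k^\mon}T^\pos)^\core\otimes_{T^\core}T.
\]
This text contains a short proof of this theorem, together with a necessary
correction of its statement.

\subsection*{History}
Bend relations are due to Jeffrey and Noah Giansiracusa (\cite{GG1}).
Macpherson (\cite{M}) showed that the valuations of a ring in idempotent
semirings form a representable functor. For an integral algebra over a valued
field, the representing object was described by bend relations in \cite{GG2};
see \cite{GKMV} for a recent account. The extension to ordered blueprints and
the formula for $X_v$ are from \cite{L}. Later work relates the bend relations
of affine schemes over a valued field to the tropical hyperfield (\cite{L2})
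and to bands (\cite[Rem.~4.1]{KMS}). The only argument that we know for general
$k$, $T$ and $X$ is the one in \cite{L}.

\subsection*{The bend and the natural order}
An idempotent semiring carries the \emph{natural order}, in which $x$ lies
below $y$ if $x+y=y$. It is the only compatible order with $0\leq1$. Thus the
bend equation $a+\sum b_j=\sum b_j$ and the inequality $a\leq\sum b_j$ are two
ways of writing one relation, and we can write down the isomorphism between
$\Bend_v(X)$ and $X_v$, as well as its inverse, on generators.

An idempotent ordered blueprint turns out to be strictly conic, in the sense of
\cite{L}, if and only if its order is contained in the natural order. Examples
are all idempotent ordered blueprints that are trivially ordered or totally
positive. We prove the following as Theorem \ref{thm:main}.

\begin{thmA}\label{thmA}
 Let $T$ be idempotent. Then $\Hom_T(Y,\Bend_v(X))=\Val_v(X,Y)$ for every
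 strictly conic $T$-scheme $Y$. There is a canonical morphism
 $X_v\to\Bend_v(X)$, and it is an isomorphism if and only if $\Bend_v(X)$ is
 strictly conic. This is the case whenever $T$ is strictly conic.
\end{thmA}

There is no condition on $k$, $v$ or $X$. The companion result
\cite[Thm.~A]{L} for totally positive $T$ is included as Theorem \ref{thm:pos}.

\subsection*{Technical restrictions}
Strict conicity does not occur in the statement of \cite[Thm.~7.15]{L}, but it
enters the proof. It is established for \emph{trivially ordered} idempotent
blueprints in \cite[Lemma~2.15]{L} and then used for all idempotent ordered
blueprints in \cite[Cor.~2.16]{L}. Under that assumption, Theorem \ref{thmA} is
exactly the original theorem. We do not prove the unrestricted wording, because
it is false. The next result collects Examples \ref{ex:op} and \ref{ex:line}
and Proposition \ref{prop:sharp}.

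\begin{thmA}\label{thmB}
 There is an idempotent $T$ for which $X_v$ and $\Bend_v(X)$ need not be
 isomorphic. Over the tropical numbers $\T$, the functor of valuations of the
 line $x+y+1=0$ is not representable on the category of all ordered blue
 $\T$-schemes. For a given idempotent $T$, the unrestricted wording holds for
 all $k$, $v$ and $X$ if and only if $T$ is totally positive.
\end{thmA}

The correction does not affect the use of the theorem in the comparison results
of \cite{L}, where base and test objects are trivially ordered idempotent
semirings.

\subsection*{Content overview}
Section \ref{sec:def} fixes the definitions and reduces the problem to affine
schemes. Section \ref{sec:nat} contains the lemma on the natural order, and
section \ref{sec:trop} the proof of Theorem \ref{thmA}. Section \ref{sec:sharp}
proves Theorem \ref{thmB} and is not needed for Theorem \ref{thmA}.

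\section{Basic definitions}\label{sec:def}

All notions in this section are those of \cite{L}. Monoids and semirings are
commutative with $0$ and $1$, and morphisms preserve both elements.

\subsection{Ordered blueprints}
An \emph{ordered blueprint} $B$ consists of a semiring $B^+$, a submonoid
$B^\bullet$ that generates $B^+$, and a partial order $\leq$ on $B^+$ that is
compatible with addition and multiplication. Morphisms are the monotone
semiring homomorphisms that respect the submonoids. A \emph{$k$-algebra} is an
ordered blueprint with a morphism from $k$.

Ordered blueprints can be defined by generators and relations: form the
smallest compatible preorder that contains the relations, and identify $x$ with
$y$ if $x\leq y\leq x$. In particular, pushouts $B\otimes_kC$ exist, and they
are generated by their two factors. We need three further constructions.
\begin{itemize}
 \item $B^\core$ is $B$ with the trivial order.
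 \item $B^\pos$ is $B$ with the additional relation $0\leq1$.
 \item $B^\mon$ is generated by the monoid $B^\bullet$, subject to the
 \emph{monomial relations} of $B$. These are the inequalities $a\leq\sum b_j$
 with $a,b_j\in B^\bullet$ that hold in $B^+$. Since $B^\mon$ maps to $B$, its
 underlying monoid is $B^\bullet$.
\end{itemize}
We call $B$ \emph{idempotent} if $1+1=1$, \emph{totally positive} if $0\leq1$,
and \emph{strictly conic} if $x+z\leq y$ and $y+z'\leq x$ in $B^+$ force $x=y$.
The first two properties are inherited by all $B$-algebras.

\subsection{Valuations and the bend}
A \emph{valuation} $w:B\to S$ is a monoid morphism $B^\bullet\to S^\bullet$
that induces a morphism $B^\mon\to S^\pos$. This means that
\begin{equation}\label{eq:val}\textstyle
 w(a)\ \leq\ \sum w(b_j)\qquad\text{in }S^\pos
\end{equation}
for all monomial relations $a\leq\sum b_j$ of $B$. Fix a valuation $v:k\to T$,
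a $k$-algebra $B$ and a $T$-algebra $S$. A monoid morphism
$w:B^\bullet\to S^\bullet$ is \emph{over $v$} if $w(c)=v(c)$ for all
$c\in k^\bullet$, where we omit structure maps from the notation. The
valuations over $v$ form the set $\Val_v(B,S)$.

The \emph{bend} $\Bend_v(B)$ is the $T$-algebra with generators $[a]$ for
$a\in B^\bullet$, whose relations say that $w(a)=[a]$ is a monoid morphism over
$v$ and that
\begin{equation}\label{eq:bend}\textstyle
 w(a)+\sum w(b_j)\ =\ \sum w(b_j)
\end{equation}
for all monomial relations $a\leq\sum b_j$ of $B$. So $\Hom_T(\Bend_v(B),S)$ is
the set of monoid morphisms $w:B^\bullet\to S^\bullet$ over $v$ that satisfy
\eqref{eq:bend} in $S^+$. As $x\leq x+y$ holds in $S^\pos$, equation
\eqref{eq:bend} implies \eqref{eq:val}. In particular, $a\mapsto[a]$ is a
valuation.

\subsection{Scheme theory}\label{sub:schemes}
The space $\Spec B$ consists of the prime ideals of the monoid $B^\bullet$. The
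principal opens $\Spec B[h^{-1}]$ with $h\in B^\bullet$ form a basis of its
topology, and $\Hom(\Spec S,\Spec B)=\Hom(B,S)$. An ordered blue scheme, or
\emph{scheme} for short, is glued from such spectra; cf.\
\cite[section~4]{BL}. It is \emph{strictly conic} if the ordered blueprints of
all its affine opens are.

If $B\neq0$, then the non-units of $B^\bullet$ form a point whose only open
neighbourhood is $\Spec B$. Thus every open covering of a nonempty affine
scheme has the whole scheme as a member. In particular, every affine open of
$\Spec B$ is principal.

We recall why $\Bend_v(X)$ and $X_v$ are defined. The semiring of $B[h^{-1}]$
is $B^+[h^{-1}]$, and $x/h^n\leq y/h^n$ if and only if $h^mx\leq h^my$ for some
$m$. So every monomial relation of $B[h^{-1}]$ is a unit multiple of one that
comes from $B$. It follows that $F(B[h^{-1}])=F(B)[h^{-1}]$ if $F$ is
$(-)^\bullet$, $(-)^\core$, $(-)^\mon$ or $\Bend_v$. For $(-)^\pos$ and for base
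change, the same holds by the universal properties. Hence for each such $F$,
and for their composites, the spectra $\Spec F(B)$ glue, as $\Spec B$ runs
through the affine opens of $X$. The result is a scheme $F(X)$ with a morphism
$\pi:F(X)^\bullet\to X^\bullet$ such that $\pi^{-1}(\Spec B)=\Spec F(B)$.

For a $k$-scheme $X$ and a $T$-scheme $Y$, an element of $\Val_v(X,Y)$ is a
compatible pair of morphisms $\omega:Y^\bullet\to X^\bullet$ and
$\tilde\omega:Y^\pos\to X^\mon$ over $v$. Since $X^\mon$ and $X^\bullet$ have
the same points and the same monoids, $\tilde\omega$ is determined by $\omega$,
and its existence can be tested locally. Call a pair of affine opens
$\Spec S\subset Y$ and $\Spec B\subset X$ a \emph{chart} if $\omega$ maps the
first into the second. Then $\Val_v(X,Y)$ is the set of those $\omega$ for
which $B^\bullet\to S^\bullet$ lies in $\Val_v(B,S)$ on every chart.

\begin{lemma}\label{lem:glue}
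 Let $F$ be a functor as above from $k$-algebras to $T$-algebras such that the
 canonical maps $B\to F(B)$ are valuations over $v$. Assume that
 $\Hom_T(F(B),S)\to\Val_v(B,S)$ is bijective for all affine opens
 $\Spec B\subset X$ and $\Spec S\subset Y$. Then $f\mapsto\pi\circ f^\bullet$
 is a bijection $\Hom_T(Y,F(X))\to\Val_v(X,Y)$.
\end{lemma}

\begin{proof}
 On a chart for $\omega$, every $T$-morphism $f$ with
 $\pi\circ f^\bullet=\omega$ maps $\Spec S$ into $\Spec F(B)$. So each
 $\pi\circ f^\bullet$ is a valuation, and by assumption each valuation $\omega$
 has exactly one lift on every chart. The charts cover $Y$ and their own
 intersections, so these lifts glue to a unique $f$.
\end{proof}

\section{The natural order}\label{sec:nat}

Let $S$ be an idempotent ordered blueprint. For $x,y\in S^+$, write $x\nat y$
if $x+y=y$. This is the classical natural order, cf.\ \cite[Def.~2.2]{LMS}. It
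is compatible with addition and multiplication, it satisfies $0\nat1$, and every
semiring homomorphism preserves it. Let $S^\natural$ be $S$ with $\nat$ in place
of $\leq$.

\begin{lemma}\label{lem:nat}
 Let $S$ be idempotent.
 \begin{enumerate}
  \item If $S$ is totally positive, then $S=S^\natural$.
  \item $S$ is strictly conic if and only if $x\leq y$ implies $x\nat y$. In
  this case, $S^\pos=S^\natural$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 If $x\leq y$, then $x+y\leq y+y=y$. This gives $x+y=y$ if $S$ is totally
 positive, because $y\leq x+y$. It also gives $x+y=y$ if $S$ is strictly conic,
 because $(x+y)+0\leq y$ and $y+x\leq(x+y)$.

 For the converse in (1), $x\nat y$ yields $x\leq x+y=y$. For the converse in
 (2), the relations $x+z\leq y$ and $y+z'\leq x$ yield
 $x\nat x+z\nat y\nat y+z'\nat x$.

 Finally, let $S$ be strictly conic. Then the identity $S\to S^\natural$ is a
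 morphism. Every morphism from $S$ to a totally positive $R$ is also a morphism
 from $S^\natural$ to $R^\natural=R$. This is the universal property of
 $S^\pos$.
\end{proof}

The criterion in (2) passes to localizations. By section \ref{sub:schemes}, a
scheme over an idempotent base is therefore strictly conic as soon as the
members of one affine open covering have strictly conic ordered blueprints.

\section{Scheme theoretic tropicalization}\label{sec:trop}

Throughout this section, $v:k\to T$ is a valuation and $X$ is a $k$-scheme.

\subsection{Totally positive bases}
This case is formal, and we argue as in \cite{L}.

\begin{thm}\label{thm:pos}
 If $T$ is totally positive, then $X^\mon\otimes_{k^\mon}T$ represents
 $\Val_v(X,-)$ on all $T$-schemes.
\end{thm}

\begin{proof}
 Every $T$-algebra $S$ equals $S^\pos$. So $\Val_v(B,S)$ is
 $\Hom_{k^\mon}(B^\mon,S)=\Hom_T(B^\mon\otimes_{k^\mon}T,S)$, and Lemma
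 \ref{lem:glue} applies.
\end{proof}

\subsection{Idempotent bases}

\begin{thm}\label{thm:main}
 Let $T$ be idempotent.
 \begin{enumerate}
  \item For every strictly conic $T$-scheme $Y$, the canonical map
  $\Hom_T(Y,\Bend_v(X))\to\Val_v(X,Y)$ is a bijection.
  \item If $T$ is strictly conic, then so is $\Bend_v(X)$.
  \item There is a canonical morphism of $T$-schemes
  \[
   (X^\mon\otimes_{k^\mon}T^\pos)^\core\otimes_{T^\core}T
   \ \longrightarrow\ \Bend_v(X).
  \]
  It is an isomorphism if and only if $\Bend_v(X)$ is strictly conic.
 \end{enumerate}
\end{thm}

\begin{proof}
 Let $\Spec B$ be an affine open of $X$, and put
 \[
  D=\Bend_v(B),\qquad P=B^\mon\otimes_{k^\mon}T^\pos,\qquad
  E=P^\core\otimes_{T^\core}T.
 \]

 (1) A strictly conic $T$-algebra $S$ has $S^\pos=S^\natural$, so
 \eqref{eq:val} and \eqref{eq:bend} are the same condition. Thus
 $\Hom_T(D,S)=\Val_v(B,S)$, and Lemma \ref{lem:glue} applies.

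 (2) If $T$ is strictly conic, then Lemma \ref{lem:nat} shows that
 \begin{equation}\label{eq:star}
  s\leq t\ \text{ in }T^+\qquad\text{implies}\qquad s+t=t\ \text{ in }D^+.
 \end{equation}
 Condition \eqref{eq:star} makes $D^\natural$ a $T$-algebra. The defining
 equations of $D$ hold in it, so the identity $D\to D^\natural$ is a morphism.
 This says that $D$ is strictly conic.

 (3) Since $P$ is idempotent and totally positive, $P=P^\natural$. So the map
 $a\mapsto a\otimes1$, which lies over $v$ and preserves monomial relations,
 satisfies \eqref{eq:bend} in $P^+$. Equations of $P^+$ persist in $P^\core$ and
 in $E$. We obtain a $T$-morphism
 \[
  \varphi:D\longrightarrow E,\qquad [a]\longmapsto(a\otimes1)\otimes1.
 \]
 It is natural in $B$, so these maps glue to the morphism of the theorem. It
 remains to show that $\varphi$ is invertible if and only if $D$ is strictly
 conic.

 Let $D$ be strictly conic. The valuation $a\mapsto[a]$ and the structure map
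 $T\to D$ define a morphism $P\to D^\pos=D^\natural$. Forgetting the order of
 $P$ gives $P^\core\to D$, and extending scalars gives a $T$-morphism
 \[
  \psi:E\longrightarrow D,\qquad (a\otimes1)\otimes1\longmapsto[a].
 \]
 The displayed elements generate $D$ and $E$ over $T$, so $\psi$ is inverse to
 $\varphi$.

 Conversely, $s\leq t$ in $T^+$ gives $s+t=t$ in $P=P^\natural$, and hence in
 $E$. If $\varphi$ is invertible, then \eqref{eq:star} follows, and $D$ is
 strictly conic as in (2).
\end{proof}

\begin{cor}\label{cor}
 Let $T$ be idempotent. If $T$ is trivially ordered, then
 $\Bend_v(X)\simeq(X^\mon\otimes_{k^\mon}T^\pos)^\core$. If $T$ is totally
 positive, then $\Bend_v(X)\simeq X_v\simeq X^\mon\otimes_{k^\mon}T$, and this
 scheme represents $\Val_v(X,-)$ on all $T$-schemes.
\end{cor}

\begin{proof}
 By Lemma \ref{lem:nat}, $T=T^\core$ is strictly conic in the first case, and
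 all $T$-schemes are strictly conic in the second. Now apply Theorems
 \ref{thm:main} and \ref{thm:pos}.
\end{proof}

\begin{rem}
 In order to obtain the bijection and the inverse $\psi$, we used strict
 conicity only to identify $(-)^\pos$ with $(-)^\natural$. So there is a second
 way to correct the original statement: define valuations into an idempotent
 $S$ by means of $S^\natural$ instead of $S^\pos$, as is done for semirings in
 \cite{GG1}, and write $T^\natural$ for $T^\pos$ in $X_v$. The same proof then
 gives the bijection and the isomorphism for every idempotent $T$ and every
 $T$-scheme $Y$.
\end{rem}

\subsection{What is new?}
The proof in \cite{L} first studies the map $S^\core\to(S^\pos)^\core$ for
general ordered blueprints (results 2.10--2.12, 2.15 and 2.16 there). It then
embeds three sets of morphisms into a fourth, proves a cycle of three
inclusions, and obtains the isomorphism by comparing represented functors. The
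bend of a scheme is constructed by showing that $\Bend_v$ preserves non-empty
colimits (Lemma 7.10) and applying an extension result for affine presentations
(Lemma 5.1).

None of these steps is needed here. The moduli property is the observation that
\eqref{eq:val} and \eqref{eq:bend} coincide, the isomorphism is a pair of maps
on generators, and localization suffices for the passage to schemes. We claim
no novelty for Lemma \ref{lem:nat} (1). It is folklore, and its two
inequalities also appear inside the proof of \cite[Thm.~7.15]{L}. The
simplification comes from putting the natural order on the bend itself, which
supplies the inverse $\psi$ at once.

\section{Necessity of strict conicity}\label{sec:sharp}

\begin{ex}[The isomorphism can fail]\label{ex:op}
 Let $T$ be the Boolean semiring $\{0,1\}$ with the order $1\leq0$. This is the
 reverse of the natural order, so $T$ is an idempotent ordered blueprint, and
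 $T^\pos=0$. Let $k=\Fun$ be the initial ordered blueprint $\{0,1\}\subset\N$,
 and let $X=\Spec\Fun$. Then $\Bend_v(X)=\Spec T$ is a point, while
 $X_v=\Spec0$ is empty.
\end{ex}

\begin{ex}[A line without a tropicalization]\label{ex:line}
 Let $\T=(\R_{\geq0},\max,\cdot)$, trivially ordered and with $\T^\bullet=\T^+$.
 Let $v:k\to\T$ be a non-archimedean absolute value of a field. Let $B^+$ be the
 trivially ordered ring $k[x,y]/(x+y+1)$, and let $B^\bullet$ consist of the
 terms $cx^iy^j$ with $c\in k$. We claim that no $\T$-scheme $Z$ represents
 $\Val_v(\Spec B,-)$ on all $\T$-schemes.

 Let $S^+$ be the group semiring over $\T$ of a cyclic group $\{1,g,g^2\}$, and
 let $S^\bullet$ consist of the elements $tg^i$ with $t\in\T$. Put $N=1+g+g^2$,
 and declare $p\leq q$ if $p=q+tN$ for some $t\in\T$. This is a compatible
 preorder because $\T N$ is an ideal, and it is antisymmetric because $p\leq q$
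 implies $q\nat p$. Its restriction to $\T$ is trivial. In $S^\pos$ we have
 $0\leq1\leq N\leq0$, so $S^\pos=0$.

 The elements $x$ and $y$ are non-associate primes of $B^+\simeq k[x]$. So there
 is a monoid morphism $w:B^\bullet\to S^\bullet$ over $v$ with $w(x)=w(y)=0$. It
 is a valuation since $S^\pos=0$, and it is fixed by the automorphism
 $\sigma:g\mapsto g^2$ of $S$.

 Suppose that $Z$ exists. The morphism $\Spec S\to Z$ that corresponds to $w$
 factors through an affine open $\Spec C$, and it is given by a
 $\sigma$-invariant morphism $C\to S$. The fixed points of $\sigma$ in
 $S^\bullet$ are the elements of $\T$, so $C\to S$ factors through a morphism
 $C\to\T$. Hence $w$ is a valuation into $\T$. But then the relation $-1=x+y$
 gives $1\leq0$ in $\T^\pos=\T^\natural$, which is false.
\end{ex}

Our last result shows that Theorem \ref{thm:main} (1) uses the largest possible
class of test algebras. Together with Corollary \ref{cor}, it completes the
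proof of Theorem \ref{thmB}.

\begin{prop}\label{prop:sharp}
 Let $T$ be idempotent and $v:\Fun\to T$ the unique valuation.
 \begin{enumerate}
  \item If $S$ is a $T$-algebra such that $\Hom_T(\Bend_v(B),S)\to\Val_v(B,S)$
  is surjective for all $B$, then $S$ is strictly conic.
  \item If all $T$-algebras are strictly conic, then $T$ is totally positive.
 \end{enumerate}
\end{prop}

\begin{proof}
 (1) Let $\sum a_i\leq b_1+\dotsb+b_n$ in $S^+$, with $a_i,b_j\in S^\bullet$ and
 $n\geq1$. Let $B$ have generators $u_0,\dotsc,u_n$ and the single relation
 $u_0\leq u_1+\dotsb+u_n$. The monomials in the $u_j$ are distinct nonzero
 functions on the set of positive real solutions of this inequality, so the
 monoid $B^\bullet$ is free. For each $i$, we have $a_i\leq\sum b_j$ in
 $S^\pos$, so $(u_0,\dotsc,u_n)\mapsto(a_i,b_1,\dotsc,b_n)$ defines a valuation
 $B\to S$. By assumption it satisfies \eqref{eq:bend}, that is,
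 $a_i\nat\sum b_j$. Summing over $i$ gives $\sum a_i\nat\sum b_j$, and Lemma
 \ref{lem:nat} applies.

 (2) Let $R$ be the subsemiring of $T^+\times T^+$ of pairs $(a,b)$ with
 $a\nat b$. Declare $(a,b)\leq(a',b')$ if $b\leq b'$ and if there is a
 \emph{witness} $c\in T^+$ with
 \[
  a\leq c\qquad\text{and}\qquad a'\nat c\nat b'.
 \]
 This relation is reflexive, with witness $a$. It is preserved by adding or
 multiplying with $(p,q)\in R$, with witnesses $c+p$ and $cp$. If $c'$ is a
 witness for $(a',b')\leq(a'',b'')$, then $c+c'$ is one for
 $(a,b)\leq(a'',b'')$. Indeed, $a\leq c=c+a'\leq c+c'$ and
 $a''\nat c+c'\nat b'+b''=b''$, where the last equality holds because $T$ is
 strictly conic.

 Let $S$ be the ordered quotient of $R$ for this preorder, with
 $S^\bullet=S^+$. The diagonal makes $S$ a $T$-algebra, so $S$ is strictly
 conic. We have $(1,1)\leq(0,1)$, with witness $1$. By Lemma \ref{lem:nat}, the
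 sum $(1,1)+(0,1)=(1,1)$ equals $(0,1)$ in $S$. Therefore $(0,1)\leq(1,1)$ in
 $R$. A witness $c$ for this relation satisfies $0\leq c$ and $1\nat c\nat1$.
 Thus $0\leq1$ in $T$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BL} M.~Baker and O.~Lorscheid, \emph{The moduli space of matroids},
Adv.\ Math.\ 390 (2021); arXiv:1809.03542.

\bibitem{GG1} J.~Giansiracusa and N.~Giansiracusa, \emph{Equations of tropical
varieties}, Duke Math.\ J.\ 165 (2016); arXiv:1308.0042.

\bibitem{GG2} J.~Giansiracusa and N.~Giansiracusa, \emph{The universal
tropicalization and the Berkovich analytification}, arXiv:1410.4348.

\bibitem{GKMV} J.~Giansiracusa, K.~K\"uhn, S.~Mereta and E.~Vital, \emph{Three
lectures on tropical algebra}, arXiv:2602.08664.

\bibitem{KMS} A.~Kuhrs, A.~Mart\'inez M\'endez and P.~Souza, \emph{On bands and
limit theorems in tropical geometry}, arXiv:2605.07991.

\bibitem{LMS} G.~Litvinov, V.~Maslov and G.~Shpiz, \emph{Idempotent functional
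analysis: an algebraic approach}, arXiv:math/0009128.

\bibitem{L} O.~Lorscheid, \emph{A unifying approach to tropicalization},
arXiv:1508.07949. Statements and numbering refer to the arXiv version with this
title.

\bibitem{L2} O.~Lorscheid, \emph{Tropical geometry over the tropical
hyperfield}, Rocky Mountain J.\ Math.\ 52 (2022), 189--222.

\bibitem{M} A.~W.~Macpherson, \emph{Skeleta in non-Archimedean and tropical
geometry}, Ann.\ Fac.\ Sci.\ Toulouse Math.\ (6) 29 (2020), 431--506.

\end{thebibliography}

\end{document}
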